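\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{\mathsf}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Sh}{\mathcal S}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rprod}{{\textstyle\prod^{*}}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{The Exact Completion for Sites enriched in Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

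\begin{abstract}
We construct an exact completion for sites of any arity enriched in the models of a relational Horn theory, such as posets or metric spaces. Over posets it contains the known completions of regular and of weakly lex categories, as well as a pretopos completion. We characterize the canonical functor into the completion and show that our hypotheses on the site are necessary. We then prove Barr's embedding theorem over every such base, and determine exactly the bases over which the completion can be recovered from the category of models, as in Makkai's duality theorems. In the finitary case this happens if and only if finitely many relations suffice to detect homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Barr's exact categories \cite{Barr} are those in which images and quotients behave as they do for sets, and there are several classical ways of enlarging a category to an exact one. One may start from a regular category (see \cite{Lack}), from a category with weak finite limits \cite{CV}, or from a coherent category, in which case one obtains a pretopos. Shulman \cite{Shulman} showed that these are instances of a single completion, defined for sites of a given arity. There is also a semantic description, due to Makkai. The exact completion of a small regular category consists of the set-valued functors on its category of models which preserve products and filtered colimits \cite{M90}, and the pretopos completion has a similar description in terms of ultraproducts \cite{M87}.

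For categories enriched in $\nc{Pos}$, regularity and exactness were introduced by Kurz and Velebil \cite{KV}. Our starting point is the paper \cite{AS} of Aravantinos-Sotiropoulos, which constructs and characterizes the exact completion of a regular $\nc{Pos}$-category. The same author has since treated weakly lex $\nc{Pos}$-categories \cite{AS2}. Marqu\`es and Reggio \cite{MR} have studied poset-enriched pretoposes and proved a form of Barr's embedding theorem in the presence of enough projectives. Over locally finitely presentable bases, the theory of lex colimits \cite{GL,BG,Tendas} provides completions abstractly. Enriched Barr and Makkai theorems are known \cite{Chikhladze,LT} for a different notion of regularity, based on regular epimorphisms, for which $\nc{Pos}$ itself is not regular.

In this paper the base $\V$ is the category of models of a Horn theory in a relational signature. Besides posets, this allows preorders, graphs, categories enriched in a quantale and the category $\nc{Met}$ of metric spaces, which is not locally finitely presentable. Our first main result (\ref{universal}) is that every $\kappa$-ary site enriched in $\V$ has a $\kappa$-ary exact completion. The completions of \cite{AS} and \cite{AS2} are the cases $\V=\nc{Pos}$, $\kappa=\{1\}$ for two particular topologies, while Shulman's is the case $\V=\nc{Set}$. The hypotheses are sharp: a site admits a dense functor into a $\kappa$-ary exact category if and only if it is $\kappa$-ary, and every such functor is the completion (\ref{characterization}).

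Our second main result concerns models. Barr's embedding theorem holds over every such base, with no assumption on projectives (\ref{barr}). It is natural to expect the same of Makkai's theorems, but this turns out to be false, and we find the exact boundary. For a $\lambda$-ary Horn theory, the $\lambda$-ary form of Makkai's description of the completion holds if and only if fewer than $\lambda$ relation symbols suffice to detect homomorphisms (\ref{makkai}). For finitary theories the same criterion, with $\lambda=\omega$, governs the duality for pretoposes (\ref{ultra}). Thus both dualities hold over $\nc{Pos}$, and the first holds over $\nc{Met}$ for every uncountable $\lambda$.

The idea of finding the completion inside a category of sheaves is taken from \cite{Lack,Shulman}, and that of placing the topology on the underlying ordinary category from \cite{Street}. What makes the enriched case tractable is that we use \emph{ordinary} sheaves carrying an internal structure. Related notions of congruence, for algebras over metric spaces and over relational structures, appear in \cite{Adamek,JMU}. The generic models and reduced products of the last section adapt methods of Barr \cite{Barr86} and Makkai \cite{M90}. We do not treat bases with algebraic operations, or non-concrete ones such as $\nc{Cat}$.

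\subsection*{Organization of the paper}

Section 2 sets up regularity and exactness over $\V$. Section 3 introduces sites and some smallness conditions on their sheaves. In section 4 we construct the completion and prove its universal property. Section 5 contains the characterization and examples, among them the completion of Stone spaces over $\nc{Met}$. Section 6 is devoted to the embedding and duality theorems.

\section{Preliminaries on Regularity and Exactness}

Fix a set $\Sigma$ of relation symbols of finite positive arity and put $\Sigma^{=}=\Sigma\cup\{=\}$. The arity of a symbol $R$ is always denoted by $n$. Fix also a set $\T$ of implications $\bigwedge_{i\in I}\varphi_i\Rightarrow\psi$ between atomic $\Sigma^=$-formulas. Each implication has finitely many variables, but $I$ may be infinite. We call $\T$ \emph{$\lambda$-ary} if $|I|<\lambda$ throughout, and \emph{finitary} if it is $\omega$-ary.

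A \emph{$\T$-structure} is a possibly empty $\Sigma$-structure satisfying $\T$, and $\V$ is the category of these and their homomorphisms. Products and substructures of $\T$-structures are $\T$-structures. With the pointwise structure on sets of homomorphisms, $\V$ is symmetric monoidal closed (see \cite{FMS}). Its unit $\mathbf 1$ is the one-point $\T$-structure with the fewest relations, and homomorphisms $\mathbf 1\to A$ correspond to elements of $A$.

The empty signature gives $\nc{Set}$, and the axioms of a partial order give $\nc{Pos}$. For $\nc{Met}$, the category of metric spaces (with distance $\infty$ allowed) and nonexpansive maps, we take one symbol $R_\varepsilon$ for each rational $\varepsilon\geq0$, read as $d(x,y)\leq\varepsilon$. The axioms are the evident finitary ones together with $\bigwedge_{\delta>\varepsilon}R_\delta(x,y)\Rightarrow R_\varepsilon(x,y)$, so this theory is $\aleph_1$-ary.

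Categories and functors are enriched in $\V$ unless called ordinary. Thus hom-sets are $\T$-structures, composition is a homomorphism in each variable separately, and functors act on hom-sets by homomorphisms. A functor is \emph{fully faithful} if these are isomorphisms of structures. Natural transformations are the usual ones, with relations defined componentwise. We write $\C_0$ for the ordinary category underlying $\C$.

\begin{definition}
A \emph{system} $D$ in $\C$ consists of variables $x_i$, each with a type $X_i\in\C$, and of conditions $R(f_1x_{i_1},\dots,f_nx_{i_n})$, where $R\in\Sigma^=$ and the morphisms $f_k\colon X_{i_k}\to Y$ have a common codomain. It is \emph{$\lambda$-small} if it has fewer than $\lambda$ variables and conditions, and \emph{finite} if it is $\omega$-small.

A \emph{solution} with vertex $U$ is a family of morphisms $U\to X_i$ satisfying the conditions. The solutions form a substructure $\mathrm{Sol}_D(U)$ of $\prod_i\C(U,X_i)$. A \emph{limit} of $D$ is a solution, with vertex $L$, which induces isomorphisms of structures $\C(U,L)\cong\mathrm{Sol}_D(U)$.
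\end{definition}

By finite limits we mean limits of finite systems. Over $\nc{Pos}$ these amount to finite products and inserters, hence to finite weighted limits \cite[\S2]{AS}. We write $R_X\rightarrowtail X^n$ for the limit of the single condition $R(x_1,\dots,x_n)$ on variables of type $X$.

A morphism $m$ is an \emph{embedding} if $R(mx_1,\dots,mx_n)$ implies $R(x_1,\dots,x_n)$ for all $R\in\Sigma^=$. Embeddings are stable under composition and pullback, and \emph{subobjects} are always represented by embeddings. A family of morphisms with common codomain is \emph{covering} if it factors through no proper subobject. A \emph{cover} is a covering family with one member.

Let $\kappa$ be either $\{1\}$ or the set of cardinals below an infinite regular cardinal, such as $\omega$. A \emph{$\kappa$-family} is one whose index set has cardinality in $\kappa$.

\begin{definition}
A category is \emph{$\kappa$-ary regular} if it has finite limits, every $\kappa$-family with common codomain factors as a covering family followed by an embedding (its \emph{image}), and covering $\kappa$-families are stable under pullback. A functor between such categories is \emph{$\kappa$-ary regular} if it preserves finite limits and covering $\kappa$-families. For $\kappa=\{1\}$ we simply say \emph{regular}.
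\end{definition}

In such a category covering $\kappa$-families compose. Moreover, $x\colon U\to X$ factors through a subobject $S$ as soon as it does so after composition with each member of a covering family of $U$, because this family factors through $x^{-1}S$. In particular, relations between parallel morphisms, including equality, can be checked on a covering family.

\begin{definition}
A \emph{congruence} $\theta$ on a $\kappa$-family of objects $(X_i)$ consists of subobjects $\theta_R(i_1,\dots,i_n)\subseteq X_{i_1}\times\dots\times X_{i_n}$, for $R\in\Sigma^=$, such that for every $U$ the induced relations $\theta_R$ on $\coprod_i\E(U,X_i)$ satisfy:
\begin{itemize}
\item[(C1)] $\theta_=$ is an equivalence relation and each $\theta_R$ is invariant under it;
\item[(C2)] the implications of $\T$ hold with $\theta_R$ in place of $R$, for all $R\in\Sigma^=$;
\item[(C3)] $\theta_R$ contains the relation $R$ of each structure $\E(U,X_i)$.
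\end{itemize}
The \emph{kernel} $\ker f$ of a family $f=(f_i\colon X_i\to Y)$ is the congruence given by the limits of the conditions $R(f_{i_1}x_1,\dots,f_{i_n}x_n)$. A $\kappa$-ary regular category $\E$ is \emph{$\kappa$-ary exact} if every congruence on a $\kappa$-family is a kernel.
\end{definition}

By passing to the image, a kernel is always the kernel of a covering family. The category $\V$ is $\kappa$-ary exact, its covering families being the jointly surjective ones: take $U=\mathbf 1$ and form the quotient structure.

Over $\nc{Pos}$, conditions (C1) and (C2) force $\theta_==\theta_\leq\cap\theta_\leq^\circ$, so for $\kappa=\{1\}$ we recover the notions of \cite{KV,AS}. For $\kappa=\omega$ we obtain coherent $\nc{Pos}$-categories and pretoposes, as studied in \cite{MR}. Indeed, a disjoint union is the quotient by the least congruence, and a congruence on a finite family is a congruence on its disjoint union.

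\begin{lemma}\label{quotients}
In a $\kappa$-ary regular category, let $q=(q_i\colon X_i\to Q)$ be a covering $\kappa$-family and let $f=(f_i\colon X_i\to Y)$ satisfy $\ker q\subseteq\ker f$. Then there is a unique $h$ with $hq_i=f_i$ for all $i$. If $f$ is covering and $\ker q=\ker f$, then $h$ is invertible.
\end{lemma}
\begin{proof}
Let $\langle p,g\rangle\colon Z\rightarrowtail Q\times Y$ be the image of the family $\langle q_i,f_i\rangle$. Then $p$ is a cover. Suppose that $R(pz_1,\dots,pz_n)$. After passing to a covering family we have $\langle p,g\rangle z_k=\langle q_{i_k},f_{i_k}\rangle x_k$ for some $x_k$, so the hypothesis gives $R(gz_1,\dots,gz_n)$. Hence $R(z_1,\dots,z_n)$. Thus $p$ is also an embedding, so it is invertible, and we put $h=gp^{-1}$. Uniqueness holds because $q$ is covering, and the last claim follows by symmetry.
\end{proof}

The next lemma extends the recognition argument of \cite[\S5]{AS}. Call a functor $H\colon\E\to\F$ \emph{covering} if every object of $\F$ is covered by a $\kappa$-family of objects of the form $HX$.

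\begin{lemma}\label{recognition}
Let $H\colon\E\to\F$ be a $\kappa$-ary regular functor, and let $\mathcal G$ be a class of objects such that every object of $\E$ is covered by a $\kappa$-family of members of $\mathcal G$. Suppose that for every $G\in\mathcal G$:
\begin{itemize}
\item[(a)] a subobject $S\subseteq G$ with $HS=HG$ is all of $G$;
\item[(b)] every subobject of $HG$ has the form $HS$ with $S\subseteq G$.
\end{itemize}
Then $H$ is bijective on subobjects and fully faithful. If moreover $\E$ is $\kappa$-ary exact and $H$ is covering, then $H$ is an equivalence.
\end{lemma}
\begin{proof}
Cover an object $A$ by $q_i\colon G_i\to A$. If $S\subseteq A$ and $HS=HA$, then $q_i^{-1}S=G_i$ by (a), so $S=A$. If $S'\subseteq HA$, write $(Hq_i)^{-1}S'=HS_i$; then $S'$ is $H$ applied to the image of the family $S_i\to A$. So (a) and (b) hold for all objects.

Applying (a) to $x^{-1}S$, we see that $x$ factors through $S$ if and only if $Hx$ factors through $HS$. Hence $H$ is bijective on subobjects and reflects all relations. It therefore reflects embeddings and covers, and so isomorphisms. Given $h\colon HA\to HB$, its graph is $H\langle p,g\rangle$ for an embedding $\langle p,g\rangle$ into $A\times B$. As $Hp$ is invertible, so is $p$, and $h=H(gp^{-1})$.

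Finally, let $e=(e_i\colon HX_i\to Y)$ be a covering $\kappa$-family. Then $\ker e=H\theta$ for some subobjects $\theta$. These form a congruence, since membership in $\theta$ is detected by $H$. If $\theta=\ker q$ with $q=(q_i\colon X_i\to Q)$ covering, then $HQ\cong Y$ by \ref{quotients}.
\end{proof}

\section{Sites and Definable Subsheaves}

A \emph{site} is a category $\C$ with a Grothendieck topology on $\C_0$. In a site, a family is called covering if it generates a covering sieve. A property of morphisms out of $U$ holds \emph{locally} if it holds after composition with each member of a covering sieve on $U$.

A \emph{$\kappa$-span} $\rho$ over $X_1,\dots,X_m$ is a $\kappa$-family of tuples $r=(r_k\colon U_r\to X_k)_{k\leq m}$. A tuple $t$ \emph{factors locally} through $\rho$ if locally it has the form $rv$ with $r\in\rho$. If $F$ is a functor from $\C$ to a $\kappa$-ary regular category, we write $F[\rho]\subseteq\prod_kFX_k$ for the image of the family $(\langle Fr_1,\dots,Fr_m\rangle)_{r\in\rho}$.

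\begin{definition}
A site is \emph{$\kappa$-ary} if the following hold.
\begin{itemize}
\item[(S1)] Every covering sieve contains a covering $\kappa$-family.
\item[(S2)] Every finite system has a \emph{local limit}, i.e.\ a $\kappa$-span of solutions through which every solution factors locally.
\item[(S3)] The implications of $\T$ remain true in each $\C(U,X)$ when every atomic formula is read as holding locally.
\end{itemize}
\end{definition}

Condition (S3) is automatic if $\T$ is finitary, or if every relation that holds locally holds. Over $\nc{Set}$ the definition is that of \cite{Shulman}.

\begin{example}
\begin{enumerate}
\item A $\kappa$-ary regular category is a $\kappa$-ary site for the topology generated by its covering $\kappa$-families. We use this topology unless another is specified.
\item For the trivial topology and $\kappa=\{1\}$, the conditions say that finite systems have weak limits. Over $\nc{Pos}$ these are the weakly lex categories of \cite{AS2}.
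\item If $\T$ is finitary, every small site is $\kappa$-ary for $\kappa$ large enough.
\end{enumerate}
\end{example}

Fix a $\kappa$-ary site $\C$. Let $\Sh$ be the ordinary topos of sheaves on $\C_0$, and let $a$ denote sheafification. We take sheaves in a universe in which the categories under discussion are small; by \ref{characterization} the choice will not matter. As in the ordinary case, the completion of a large site may have large hom-sets.

A \emph{structure} in $\Sh$ is a sheaf $A$ with subsheaves $R_A\subseteq A^n$ for $R\in\Sigma$. We let $=_A$ be the diagonal. Let $\V(\Sh)$ be the category of structures for which every $A(U)$ is a $\T$-structure, with homomorphisms as morphisms. Here $R(h_1,\dots,h_n)$ means that $\langle h_1,\dots,h_n\rangle$ factors through the relation $R$ of the codomain. Finite limits in $\V(\Sh)$ are computed sectionwise.

Sheafifying $\C(-,X)$ together with its relations gives a structure $\Gamma X$. Sheaf maps $\Gamma U\to B$ are the sections of $B$ over $U$. The following are standard properties of sheafification:
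\begin{itemize}
\item every section of $\Gamma X$ is locally of the form $\Gamma f$;
\item $R(\Gamma f_1,\dots,\Gamma f_n)$ holds if and only if $R(f_1,\dots,f_n)$ holds locally;
\item a family is covering if and only if $\Gamma$ makes it jointly epimorphic;
\item $\Gamma t$ lies in the subsheaf $\Gamma[\rho]$ if and only if $t$ factors locally through $\rho$.
\end{itemize}
The first two, with (S3), show that $\Gamma X\in\V(\Sh)$, since an implication has only finitely many variables. We obtain a functor $\Gamma\colon\C\to\V(\Sh)$. As $a$ is left exact, a finite system $D$ with local limit $\rho$ satisfies
\begin{equation}\label{flat}
\lim\Gamma D=a(\mathrm{Sol}_D)=\Gamma[\rho].
\end{equation}

\begin{definition}
A sheaf $B$ is \emph{bounded} if there is a jointly epimorphic $\kappa$-family of sheaf maps $\Gamma X_i\to B$. A structure is \emph{generated} if these maps can be chosen to be homomorphisms. A subsheaf $S\subseteq B$ is \emph{definable} if $b^{-1}S$ is bounded for every section $b\colon\Gamma U\to B$.
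\end{definition}

Every section of a generated structure is locally of the form $q_i\circ\Gamma f$, with $q_i$ in the generating family. Hence it is locally a homomorphism.

\begin{lemma}\label{definable}
\begin{enumerate}
\item The bounded subsheaves of $\Gamma X_1\times\dots\times\Gamma X_m$ are precisely the $\Gamma[\rho]$.
\item Finite products and definable subsheaves of bounded sheaves are bounded. The same holds for generated structures, a subsheaf being given the induced structure.
\item Definable subsheaves are stable under pullback, finite intersections and unions of $\kappa$-families.
\item A subsheaf $S\subseteq B$ is definable if every section of $B$ is locally a section $b$ with $b^{-1}S$ bounded. In particular, definability can be checked after pullback along a jointly epimorphic family.
\item If $B$ is bounded and $B'$ has definable diagonal, then every map $B\to B'$ has definable image.
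\end{enumerate}
\end{lemma}
\begin{proof}
(1) A section of the product is locally of the form $\Gamma t$, and by (S1) this is witnessed by a $\kappa$-family.

(2) Finite products of jointly epimorphic families are jointly epimorphic, and $\Gamma X_1\times\dots\times\Gamma X_m$ is generated by \eqref{flat}. If $(q_i\colon\Gamma X_i\to A)$ is jointly epimorphic and $S\subseteq A$ is definable, then $q_i^{-1}S=\Gamma[\rho_i]$ by (1). So $S$ is covered by the maps $q_i\circ\Gamma r$ with $r\in\rho_i$, which are homomorphisms if the $q_i$ are.

(3) Pullbacks and unions are clear. The sheaf $b^{-1}S\cap b^{-1}S'$ is a definable subsheaf of the bounded sheaf $b^{-1}S$, so it is bounded by (2).

(4) Given a section $b$, (S1) provides a covering $\kappa$-family $(u_j)$ with each $(b\circ\Gamma u_j)^{-1}S$ bounded. These sheaves cover $b^{-1}S$.

(5) The pullback of the image along $\Gamma U\to B'$ is a quotient of $\Gamma U\times_{B'}B$. This is a definable subsheaf of $\Gamma U\times B$, so it is bounded by (2).
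\end{proof}

\section{Exact Completion}

We now define the completion, prove that it is exact, and establish its universal property.

\begin{definition}
$\Ex_\kappa(\C)$ is the full subcategory of $\V(\Sh)$ on the generated structures $A$ for which $R_A\subseteq A^n$ is definable for every $R\in\Sigma^=$.
\end{definition}

\begin{proposition}\label{regular}
The category $\Ex_\kappa(\C)$ contains every $\Gamma X$, is closed under finite limits in $\V(\Sh)$, and is $\kappa$-ary regular. Its subobjects are the definable subsheaves with the induced structure, and its covering $\kappa$-families are the jointly epimorphic ones.
\end{proposition}
\begin{proof}
The pullback of $R_{\Gamma X}$ along $\langle\Gamma f_1,\dots,\Gamma f_n\rangle$ is $\lim\Gamma D$, where $D$ is the one-variable system $R(f_1u,\dots,f_nu)$. It is bounded by \eqref{flat}, so $R_{\Gamma X}$ is definable by \ref{definable}(4).

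By \ref{definable}(2) and (3), $\Ex_\kappa(\C)$ is closed under finite products and definable substructures. The limit of a finite system is cut out of a finite product by finitely many pullbacks of relations $R_B$, so it lies in $\Ex_\kappa(\C)$.

Let $m\colon A\to B$ be an embedding in $\Ex_\kappa(\C)$. Applying the definition of embedding to the projections from the limit of $R(mx_1,\dots,mx_n)$ shows that $R_A$ is the inverse image of $R_B$, for all $R\in\Sigma^=$. So $m$ is the inclusion of a substructure, which is definable by \ref{definable}(5). Conversely, such an inclusion is an embedding. Finally, the union of the images of a $\kappa$-family of morphisms is definable by \ref{definable}(3) and (5). Thus images are computed in $\Sh$, where they are stable under pullback.
\end{proof}

\begin{proposition}\label{exact}
The category $\Ex_\kappa(\C)$ is $\kappa$-ary exact.
\end{proposition}
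\begin{proof}
Let $\theta$ be a congruence on a $\kappa$-family $(A_i)$. We first note that (C1)--(C3) hold on the sets of sections $\coprod_iA_i(U)$. Each instance involves finitely many sections, and locally these are all homomorphisms, to which the definition of congruence applies. So the conclusion holds locally, and hence it holds.

Let $P$ be the presheaf $U\mapsto(\coprod_iA_i(U))/\theta_=$, with relations the images of the $\theta_R$. Let $Q$ be its sheafification and $q_i\colon A_i\to Q$ the induced maps, which are jointly epimorphic. By (C1) and left exactness of $a$, the pullback of $R_Q$ along $q_{i_1}\times\dots\times q_{i_n}$ is $\theta_R(i_1,\dots,i_n)$. Finitely many sections of $Q$ lift locally to the $A_i$, so $Q\in\V(\Sh)$ by (C2). The $q_i$ are homomorphisms by (C3), so $Q$ is generated. Each $R_Q$ is definable by \ref{definable}(4). Thus $Q\in\Ex_\kappa(\C)$ and $\theta=\ker q$.
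\end{proof}

\begin{proposition}\label{unit}
If $\E$ is $\kappa$-ary regular, then $\Gamma\colon\E\to\Ex_\kappa(\E)$ is $\kappa$-ary regular and fully faithful. If $\E$ is $\kappa$-ary exact, then $\Gamma$ is an equivalence.
\end{proposition}
\begin{proof}
The functor $\Gamma$ preserves finite limits by \eqref{flat}. It preserves and reflects covering $\kappa$-families, which gives \ref{recognition}(a). A subobject of $\Gamma X$ has the form $\Gamma[\rho]$, which is $\Gamma$ applied to the image of $\rho$ in $X$. This gives \ref{recognition}(b). Lastly, $\Gamma$ is covering by construction.
\end{proof}

A \emph{formal congruence} on a $\kappa$-family $(X_i)$ in $\C$ is a choice of $\kappa$-spans $\rho_R(i_1,\dots,i_n)$ over $X_{i_1},\dots,X_{i_n}$ such that the relations ``factors locally through $\rho_R$'' satisfy (C1)--(C3) on each $\coprod_i\C(U,X_i)$. Since sections of $\Gamma X_i$ come locally from $\C$, this says precisely that $\Gamma[\rho]$ is a congruence. By \ref{definable}(1), every $A\in\Ex_\kappa(\C)$ has a \emph{presentation}: a covering $\kappa$-family $q_i\colon\Gamma X_i\to A$ whose kernel is $\Gamma[\rho]$ for a formal congruence $\rho$.

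\begin{definition}
Let $\F$ be $\kappa$-ary exact. A functor $F\colon\C\to\F$ is a \emph{morphism of sites} if:
\begin{itemize}
\item[(M1)] it preserves covering $\kappa$-families;
\item[(M2)] $F[\rho]=\lim FD$ whenever $\rho$ is a local limit of a finite system $D$;
\item[(M3)] $F[\rho]$ is a congruence whenever $\rho$ is a formal congruence.
\end{itemize}
\end{definition}

Given (M1), it suffices to check (M2) for one local limit of each system, since any two factor locally through each other.

\begin{theorem}\label{universal}
Let $\C$ be a $\kappa$-ary site and $\F$ a $\kappa$-ary exact category. Composition with $\Gamma$ is an equivalence from the category of $\kappa$-ary regular functors $\Ex_\kappa(\C)\to\F$ to the category of morphisms of sites $\C\to\F$. If $\T$ is finitary, then \textup{(M3)} follows from \textup{(M1)} and \textup{(M2)}.
\end{theorem}
\begin{proof}
The functor $\Gamma$ is a morphism of sites. A $\kappa$-ary regular functor $H$ on $\Ex_\kappa(\C)$ preserves congruences, since these are kernels. Hence $H\Gamma$ is a morphism of sites.

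\emph{Essential surjectivity.} Let $F$ satisfy (M1) and (M2). Let $\Sh'$ be the topos of sheaves on $\F$, with its functor $\Gamma'\colon\F\to\V(\Sh')$, and put $G=\Gamma'F$. Apply (M2) to the empty system, to two variables with no conditions, and to one equation $fx=gx$. This shows that the ordinary functor $\C_0\to\Sh'$ underlying $G$ is filtering in the sense of \cite[VII.8]{MM}. It sends covering sieves to epimorphic families by (S1) and (M1). By Diaconescu's theorem \cite[VII.7--9]{MM}, such a functor extends along the sheafified Yoneda embedding to an ordinary functor $L\colon\Sh\to\Sh'$ preserving colimits and finite limits.

The functor $L$ carries structures to structures, and $L(\Gamma[\rho])=G[\rho]=\Gamma'(F[\rho])$ for every $\kappa$-span $\rho$. Taking for $\rho$ a local limit of $R(x_1,\dots,x_n)$, we see from \eqref{flat} and (M2) that $L\Gamma X\cong GX$ as structures.

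Assume (M3) and let $A$ have a presentation with formal congruence $\rho$. Then $F[\rho]$ is the kernel of a covering family $p_i\colon FX_i\to Q$ in $\F$. The families $Lq_i\colon GX_i\to LA$ and $\Gamma'p_i\colon GX_i\to\Gamma'Q$ are jointly epimorphic in $\Sh'$, and along both of them the relations of $\Sigma^=$ pull back to $G[\rho]$. Hence $LA\cong\Gamma'Q$ as structures. So $L$ restricts to a $\kappa$-ary regular functor $\Ex_\kappa(\C)\to\Ex_\kappa(\F)$. By \ref{unit} this gives a $\kappa$-ary regular $\overline F\colon\Ex_\kappa(\C)\to\F$ with $\overline F\Gamma\cong F$.

If $\T$ is finitary, then the left exact functor $L$ carries $\V(\Sh)$ into $\V(\Sh')$. For a formal congruence $\rho$, we have $\Gamma[\rho]=\ker q$ for some $q$ by \ref{exact}. Then $\Gamma'(F[\rho])=\ker Lq$, so $F[\rho]$ is a congruence. Thus (M3) is automatic.

\emph{Full faithfulness.} Let $H,K$ be $\kappa$-ary regular and let $\alpha\colon H\Gamma\to K\Gamma$ be natural. Choose a presentation $(q,\rho)$ of $A$. The covering family $Hq$ has kernel $(H\Gamma)[\rho]$. By naturality of $\alpha$, this is contained in the kernel of the family $Kq_i\circ\alpha_{X_i}$. By \ref{quotients} there is a unique $\overline\alpha_A\colon HA\to KA$ such that
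\begin{equation}\label{extension}
\overline\alpha_A\circ Hb=Kb\circ\alpha_U
\end{equation}
whenever $b\colon\Gamma U\to A$ is one of the $q_i$.

Then \eqref{extension} holds for every homomorphism $b\colon\Gamma U\to A$. Indeed, there is a covering $\kappa$-family $(u_j)$ with each $b\circ\Gamma u_j$ of the form $q_i\circ\Gamma f$, so the two sides agree on the covering family $(H\Gamma u_j)$. It follows that $\overline\alpha$ is natural and is the unique extension of $\alpha$. Finally, $R(\alpha^1,\dots,\alpha^n)$ implies $R(\overline{\alpha}^1_A,\dots,\overline{\alpha}^n_A)$ by \eqref{extension}, since relations can be checked on the covering family $Hq$.
\end{proof}

\begin{corollary}\label{exreg}
If $\E$ is $\kappa$-ary regular and $\F$ is $\kappa$-ary exact, then $\kappa$-ary regular functors $\Ex_\kappa(\E)\to\F$ correspond to those $\kappa$-ary regular functors $\E\to\F$ which preserve congruences. For finitary $\T$ the last condition is automatic.
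\end{corollary}
\begin{proof}
A $\kappa$-ary regular functor satisfies (M1) and (M2). For such a functor (M3) is the preservation of congruences, because a formal congruence in $\E$ is a family of $\kappa$-spans whose images form a congruence. Conversely, a morphism of sites $F\cong\overline F\Gamma$ is $\kappa$-ary regular by \ref{unit}.
\end{proof}

Over $\nc{Pos}$, the case $\kappa=\{1\}$ of \ref{exreg} is the universal property of \cite{AS}, and the case $\kappa=\omega$ gives the pretopos completion of a coherent category. For the trivial topology and $\kappa=\{1\}$, (M1) is automatic and (M2) says that $F$ is left covering, so \ref{universal} gives the completion of \cite{AS2}.

\begin{example}
Condition (M3) cannot be dropped for infinitary theories. Regard $\nc{Set}$ as a regular $\nc{Met}$-category in which distinct morphisms are at distance $\infty$. A nonprincipal ultrapower over $\mathbb N$, with the same discrete metric, is a regular functor $F\colon\nc{Set}\to\nc{Met}$. The relations $\theta_\varepsilon=\{(x,y):|x-y|\leq\varepsilon\}$ form a congruence on the set $\mathbb R$. But $F\theta_0$ is equality, whereas $\bigcap_{\delta>0}F\theta_\delta$ is infinitesimal closeness. So $F$ has no regular extension to the completion.
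\end{example}

\section{A Characterization of the Completion and Metric Spaces}

We next show how to recognize a completion. At the same time we prove that (S2) and (S3) are necessary.

\begin{definition}
Let $\C$ be a site satisfying (S1) and let $\F$ be $\kappa$-ary exact. A functor $F\colon\C\to\F$ is \emph{dense} if:
\begin{itemize}
\item[(D1)] it preserves and reflects covering $\kappa$-families;
\item[(D2)] it is covering;
\item[(D3)] for every $h\colon FU\to FX$, the $u$ for which $h\circ Fu$ has the form $Ff$ form a covering sieve on $U$;
\item[(D4)] $R(Ff_1,\dots,Ff_n)$ implies that $R(f_1,\dots,f_n)$ holds locally, for all $R\in\Sigma^=$.
\end{itemize}
\end{definition}

\begin{theorem}\label{characterization}
A site satisfying \textup{(S1)} admits a dense functor into a $\kappa$-ary exact category if and only if it is $\kappa$-ary. In that case a functor $F\colon\C\to\F$ is dense if and only if it is a morphism of sites and $\overline F\colon\Ex_\kappa(\C)\to\F$ is an equivalence.
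\end{theorem}
\begin{proof}
If $\C$ is $\kappa$-ary, then $\Gamma$ is dense, and so is its composite with any equivalence. Conversely, let $F$ be dense. We make two observations.

(i) \emph{For a finite system $D$ and a solution $x$ of $FD$ with vertex $W$, there is a covering $\kappa$-family $e_j\colon FU_j\to W$ such that each $xe_j$ is the image under $F$ of a solution of $D$.} Indeed, cover $W$ using (D2), and refine finitely many times using (D3), (D4) and (S1). The refined family is still covering by (D1).

(ii) \emph{$Ft$ lies in $F[\rho]$ if and only if $t$ factors locally through $\rho$.} The ``if'' direction follows from (S1) and (D1). Suppose that $Ft$ lies in $F[\rho]$, and let $U$ be the vertex of $t$. For $r\in\rho$ let $D_r$ be the system $tu=rv$ in the variables $u,v$. By stability under pullback, the objects $\lim FD_r$ cover $FU$. By (i) we obtain a $\kappa$-family of solutions $(u,v)$ of these systems such that the $Fu$ cover $FU$. By (D1) the $u$ cover $U$.

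Applying (i) to $\lim FD$ gives a $\kappa$-span $\rho$ of solutions of $D$ with $F[\rho]=\lim FD$. By (ii), $\rho$ is a local limit. This proves (S2) and (M2). By (D1) and (D4), a relation holds locally if and only if it holds after applying $F$. Since $\F(FU,FX)$ is a $\T$-structure, (S3) follows.

For (M3), each instance of (C1)--(C3) for $F[\rho]$ involves finitely many morphisms $W\to FX_i$ and can be checked on a covering family. By (i) we may assume that these morphisms come from $\C$, and in the case of (C3) that they are already related there. Then (ii) reduces the claim to the definition of a formal congruence.

It remains to apply \ref{recognition} to $\overline F$, with $\mathcal G$ the class of objects $\Gamma X$. If $\Gamma[\rho]\subseteq\Gamma X$ satisfies $F[\rho]=FX$, then $\rho$ is covering by (D1), so $\Gamma[\rho]=\Gamma X$. Every subobject of $FX$ has the form $F[\rho]$ by (i). Lastly, $\overline F$ is covering by (D2).
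\end{proof}

\begin{example}
\begin{enumerate}
\item A $\kappa$-ary regular functor into a $\kappa$-ary exact category is dense if and only if it is fully faithful and covering. Necessity follows from \ref{unit}, and sufficiency from the fact that such a functor reflects isomorphisms. Over $\nc{Pos}$, with $\kappa=\{1\}$, this is the characterization in \cite[\S5]{AS}.
\item Let $\mathcal P$ be a full subcategory of an exact category $\F$ whose objects are projective with respect to covers and cover every object. Covers between projectives split, so the inclusion is dense for the trivial topology and $\F\simeq\Ex_{\{1\}}(\mathcal P)$. Over $\nc{Pos}$ this is in \cite{AS2,MR}.
\end{enumerate}
\end{example}

For an ordinary category $\mathcal B$ with finite limits, let $\V(\mathcal B)$ be the category of internal $\T$-structures. Its objects are the $A\in\mathcal B$ with subobjects $R_A\subseteq A^n$ making every $\mathcal B(B,A)$ a $\T$-structure.

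A $\kappa$-ary site $\C$ has an underlying $\kappa$-ary site $\C_0$ over $\nc{Set}$, whose completion we denote by $\Ex_\kappa(\C_0)$. Boundedness and definability depend only on $\C_0$. So, by \ref{regular},
\begin{equation}\label{internal}
\Ex_\kappa(\C)=\{A\in\V(\Ex_\kappa(\C_0)) : A\text{ is generated}\}.
\end{equation}

Suppose now that $\T$ implies $R(x,\dots,x)$ for every $R$, and that every set is a $\T$-structure when each $R$ is interpreted as the diagonal. This is so for $\nc{Pos}$ and $\nc{Met}$. An ordinary $\kappa$-ary site then becomes a \emph{discrete} $\kappa$-ary site over $\V$. The following extends the description by internal posets in \cite[\S6]{AS}.

\begin{proposition}\label{discrete}
For a discrete $\kappa$-ary site $\C$ we have $\Ex_\kappa(\C)=\V(\Ex_\kappa(\C_0))$.
\end{proposition}
\begin{proof}
The relations of $\Gamma X$ are diagonals, so every sheaf map from $\Gamma X$ to a $\T$-structure is a homomorphism. Hence every bounded $\T$-structure is generated, and \eqref{internal} applies.
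\end{proof}

\begin{corollary}
Over $\nc{Met}$, the exact completion of $\nc{Set}$ is $\nc{Met}$. That of the category of Stone spaces is the category of compact Hausdorff spaces equipped with a lower semicontinuous metric, with continuous nonexpansive maps.
\end{corollary}
\begin{proof}
The ordinary completions are $\nc{Set}$ and, as is well known, the category of compact Hausdorff spaces (see \cite[\S5]{AS}). An internal $\T$-structure in the latter is a metric whose sublevel sets $\{d\leq\varepsilon\}$ are closed. Now apply \ref{discrete}.
\end{proof}

These are the symmetric and separated metric compact Hausdorff spaces (see \cite{HR}). They play over $\nc{Met}$ the role that Nachbin spaces play over $\nc{Pos}$ in \cite{AS}.

\section{Models and Exact Completion}

In this section we compare the completion with a category of functors on models. Fix an infinite regular cardinal $\lambda$ for which $\T$ is $\lambda$-ary. Then $\lambda$-directed colimits in $\V$ are computed on underlying sets, a relation holding when it holds at some stage, and they commute with $\lambda$-small limits. Until the last theorem we take $\kappa=\{1\}$ and write $\Ex$ for $\Ex_\kappa$.

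\begin{definition}
Following \cite{M90}, a regular category $\E$ is \emph{$\lambda$-regular} if it has $\lambda$-small limits and satisfies the following condition. Whenever $\gamma<\lambda$ and $(X_\beta)_{\beta\leq\gamma}$ is an inverse chain, continuous at limit ordinals, in which each $X_{\beta+1}\to X_\beta$ is a cover, the morphism $X_\gamma\to X_0$ is a cover.

A \emph{model} of $\E$ is a functor $\E\to\V$ preserving $\lambda$-small limits and covers. The category $\Mod(\E)$ of models has products and $\lambda$-directed colimits, computed pointwise. We let $\Def(\E)$ be the category of functors $\Mod(\E)\to\V$ which preserve both.
\end{definition}

Note that $\omega$-regular just means regular. Since $R_{MX}=M(R_X)$, every natural transformation between the set-valued functors underlying two models is a morphism of models. Fix a small $\lambda$-regular $\E$, and put $\ev_X(M)=MX$.

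\begin{lemma}\label{defexact}
The category $\Def(\E)$ is exact, with pointwise finite limits and images. The functor $\ev\colon\E\to\Def(\E)$ extends to a regular functor $\overline\ev\colon\Ex(\E)\to\Def(\E)$.
\end{lemma}
\begin{proof}
In $\V$, products and $\lambda$-directed colimits commute with $\lambda$-small limits and with images, so $\Def(\E)$ is closed under the latter two. As in \ref{regular}, its embeddings are then the pointwise embeddings and it is regular.

Each of (C1)--(C3) says that the limit of some $\lambda$-small system lies in a given subobject. So functors preserving $\lambda$-small limits preserve congruences. In particular, a congruence $\theta$ on $F\in\Def(\E)$ is pointwise a congruence, and we may form the pointwise quotient $Q$. It is an enriched functor because $F\to Q$ is pointwise a surjective homomorphism. It preserves products and $\lambda$-directed colimits because $F$ and the $\theta_R$ do. Hence $\Def(\E)$ is exact. Finally, $\ev$ preserves covers and $\lambda$-small limits, so \ref{exreg} applies.
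\end{proof}

The next lemma provides generic models. Its proof is a form of the fat small object argument \cite{MRV}.

\begin{lemma}\label{generic}
For each $X\in\E$ there is an inverse system $(X_s)$, indexed by a $\lambda$-directed poset with least element $\emptyset$, with $X_\emptyset=X$ and the following properties. Put $M_X=\colim_s\E(X_s,-)$, and let $\xi_s\in M_X(X_s)$ be the class of the identity.
\begin{enumerate}
\item Each $X_s\to X$ is a cover.
\item $M_X$ is a model.
\item For every model $N$ and every $y\in N(X_s)$ there is an $h\colon M_X\to N$ with $h\xi_s=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct a well-ordered set of \emph{cells} in $\lambda$ rounds. Each cell $b$ comes with a set $d(b)$ of cells from earlier rounds and a cover $p_b\colon Y_b\to X_{d(b)}$. Call a set $s$ of cells \emph{closed} if $|s|<\lambda$ and $d(b)\subseteq s$ for all $b\in s$. For closed $s$, let $X_s$ be the limit of the system with a variable $x$ of type $X$, variables $y_b$ of type $Y_b$ for $b\in s$, and the equations expressing
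\begin{equation}\label{cells}
p_by_b=(x,(y_c)_{c\in d(b)}).
\end{equation}
In each round we add one cell $b$ for every closed set $s$ of earlier cells and every cover $p$ with codomain $X_s$, putting $d(b)=s$ and $p_b=p$. The new cells are placed after the old ones. The closed sets form a $\lambda$-directed poset under inclusion, and the $X_s$ with their projections form the inverse system.

(1) If $s$ is closed, $d(b)\subseteq s$ and $b\notin s$, then $X_{s\cup\{b\}}\to X_s$ is a pullback of $p_b$. Adding the cells of a closed set in order therefore exhibits $X_s\to X$ as the composite of a continuous chain of fewer than $\lambda$ covers.

(2) As a $\lambda$-directed colimit of representables, $M_X$ preserves $\lambda$-small limits. Let $e\colon Y\to Z$ be a cover, and let an element of $M_X(Z)$ be represented by $f\colon X_s\to Z$. By regularity of $\lambda$, there is a cell $b$ with $d(b)=s$ for which $p_b$ is the pullback of $e$ along $f$. The composite $X_{s\cup\{b\}}\to Y_b\to Y$ represents a preimage of the given element.

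(3) By the Yoneda lemma, and since $N$ preserves $\lambda$-small limits, a morphism $M_X\to N$ amounts to elements $x\in NX$ and $y_b\in NY_b$, for all cells $b$, satisfying \eqref{cells}. The element $y$ supplies $x$ and the $y_b$ with $b\in s$. The others are chosen by recursion, using the surjectivity of $Np_b$.
\end{proof}

For a family $(N_j)$ indexed by a $\lambda$-directed poset, write $\rprod N_j=\colim_i\prod_{j\geq i}N_j$ for the reduced product. Its elements are classes $[y_j]$ of families defined for large $j$, and a relation holds between them when it holds for all large $j$. Reduced products of models are models, and every $F\in\Def(\E)$ preserves them.

\begin{lemma}\label{initial}
For every $F\in\Def(\E)$ there are $X\in\E$ and $m\in F(M_X)$ such that every element of every $FN$ equals $(Fh)m$ for some $h\colon M_X\to N$.
\end{lemma}
\begin{proof}
We first show that each $y\in FN$ lies in the image of $Fh$ for some $Z\in\E$ and some $h\colon M_Z\to N$. The set-valued functor underlying $N$ preserves $\lambda$-small limits, so it is a $\lambda$-directed colimit of representables \cite[Ch.~1]{AR}. Let this colimit be given by objects $Z_i$, transition maps $t_{ji}\colon Z_j\to Z_i$ for $j\geq i$, and elements $z_i\in NZ_i$. Write $M_j=M_{Z_j}$, and let $\zeta_j\in M_j(Z_j)$ be its element $\xi_\emptyset$.

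The assignment $z_i\mapsto[M_j(t_{ji})\zeta_j]$ is compatible with the transition maps, so it defines a morphism $k\colon N\to\rprod M_j$. By \ref{generic}(3), choose $r_j\colon M_j\to N$ with $r_j\zeta_j=z_j$. The composite $(\rprod r_j)\circ k$ is the diagonal $N\to\rprod N$, since the two agree on every $z_i$. Writing $(Fk)y=[y_j]$, we obtain $[(Fr_j)y_j]=[y]$. So $(Fr_j)y_j=y$ for some $j$.

Now let $N=\prod_{(Z,w)}M_Z$, the product over all $Z\in\E$ and $w\in F(M_Z)$. Let $y\in FN$ be the element whose component at $(Z,w)$ is $w$. By the first part, every element of $F$ is an image of $y$, and $y$ is in turn an image of some $m\in F(M_X)$.
\end{proof}

\begin{theorem}\label{barr}
For every small $\lambda$-regular $\E$, the functor $\overline\ev\colon\Ex(\E)\to\Def(\E)$ is fully faithful and bijective on subobjects. Moreover, if $\mathcal A\subseteq\Mod(\E)$ is the small full subcategory on the $M_X$, then evaluation $\E\to[\mathcal A,\V]$ is fully faithful and preserves $\lambda$-small limits and covers.
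\end{theorem}
\begin{proof}
We apply \ref{recognition} with $\mathcal G$ the class of objects $\Gamma X$, whose subobjects are those of $X$. If $S\subseteq X$ and $M_X(S)=M_X(X)$, then $\xi_\emptyset\in M_X(S)$. So some cover $X_s\to X$ factors through $S$, and $S=X$. This proves (a).

For (b), let $G\subseteq\ev_Z$ be a subobject, and take $m\in G(M_X)\subseteq M_X(Z)$ as in \ref{initial}. Write $m=M_X(f)\xi_s$ with $f\colon X_s\to Z$. By \ref{generic}(3),
\[
GN=\{N(f)(h\xi_s): h\colon M_X\to N\}=\operatorname{im}N(f).
\]
So $G$ is the evaluation at the image of $f$.

For the second statement, the proof of (a) shows that the models in $\mathcal A$ jointly reflect inclusions of subobjects, and hence relations. Let $\alpha\colon\ev_X\to\ev_Y$ be natural on $\mathcal A$. Write $\alpha(\xi_\emptyset)=M_X(f)\xi_s$, and let $p\colon X_s\to X$ be the projection. By \ref{generic}(3) and naturality, $\alpha_N\circ Np=Nf$ for all $N\in\mathcal A$. Hence $\ker p\subseteq\ker f$. By \ref{quotients} we have $f=gp$ for some $g$, and then $\alpha=\ev_g$.
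\end{proof}

It remains to decide when $\overline\ev$ is essentially surjective. This depends on the base.

\begin{definition}
The base is \emph{$\lambda$-determined} if there is a set $\Sigma_0\subseteq\Sigma$ with $|\Sigma_0|<\lambda$ such that every function between $\T$-structures which preserves the relations in $\Sigma_0$ is a homomorphism.
\end{definition}

\begin{proposition}\label{covering}
If the base is $\lambda$-determined, then $\ev\colon\E\to\Def(\E)$ is covering.
\end{proposition}
\begin{proof}
Let $F\in\Def(\E)$ and take $m\in F(M_X)$ as in \ref{initial}. We claim that for each $R\in\Sigma^=$ there is an $s$ such that, for all models $N$ and all $h_1,\dots,h_n\colon M_X\to N$,
\begin{equation}\label{support}
R(h_1\xi_s,\dots,h_n\xi_s)\implies R((Fh_1)m,\dots,(Fh_n)m).
\end{equation}
Otherwise, choose a counterexample $h^s_1,\dots,h^s_n\colon M_X\to N_s$ for every $s$, and let $h_k\colon M_X\to\rprod N_s$ be the induced morphisms. Any element $x$ of $M_X$ has the form $M_X(f)\xi_s$ for all large $s$, so $R(h^s_1x,\dots,h^s_nx)$ holds for all large $s$. Thus $R(h_1,\dots,h_n)$ holds in $\Mod(\E)$. Since $F$ is enriched, the elements $(Fh_k)m=[(Fh_k^s)m]$ are $R$-related in $\rprod FN_s$. So the conclusion of \eqref{support} holds for the $h^s_k$ when $s$ is large, a contradiction.

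Property \eqref{support} persists when $s$ is enlarged, so a single $s$ works for all $R\in\Sigma_0\cup\{=\}$. Define $\alpha_N\colon N(X_s)\to FN$ by $\alpha_N(h\xi_s)=(Fh)m$. It is defined everywhere by \ref{generic}(3), and well defined by \eqref{support} for equality. It is natural in $N$, and surjective by the choice of $m$. It preserves $\Sigma_0$ by \eqref{support}, so it is a homomorphism. Hence $\alpha\colon\ev_{X_s}\to F$ is a cover.
\end{proof}

\begin{proposition}\label{counterexample}
If the base is not $\lambda$-determined, then there are a small $\lambda$-regular $\E$ and an $F\in\Def(\E)$ such that no family of morphisms $\ev_{W_i}\to F$ is jointly surjective.
\end{proposition}
\begin{proof}
Let $S$ range over the subsets of $\Sigma$ of size less than $\lambda$. For each $S$, choose a function $g_S\colon A_S\to B_S$ between $\T$-structures which preserves $S$ but is not a homomorphism. Replacing $B_S$ by the image, we may assume that $g_S$ is surjective.

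Consider tuples consisting of $\T$-structures $Y$ and $Z_S$, for all $S$, together with surjections $q_S\colon Z_S\to Y$ preserving $S$. A morphism of tuples is a family of homomorphisms commuting with the $q_S$. Let $\mathbb D$ be the ordinary full subcategory on the following tuples.
\begin{itemize}
\item The tuple $d_*$, in which every structure is $\mathbf 1$.
\item For each $S$, the tuple $d_S$ with $Y=B_S$, in which $q_{S'}$ is $g_S\colon A_S\to B_S$ if $S'\subseteq S$ and is the identity of $B_S$ otherwise.
\end{itemize}
Regard $Y$ and the $Z_S$ as objects of the category $[\mathbb D,\V]$ of ordinary functors, enriched pointwise. Let $\E$ be the full subcategory on the subfunctors, with the induced structure, of $\lambda$-small products of the $Z_S$. It is essentially small and closed under $\lambda$-small limits and subfunctors. So it is $\lambda$-regular, with the pointwise surjections as covers.

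For $R\in\Sigma^=$, let $\theta^S_R\subseteq Z_S^n$ be the inverse image of $R_Y$ under $q_S$. These subobjects in $\E$ satisfy (C1) and (C2), and they satisfy (C3) for $R\in S$. Models preserve these properties. So for a model $M$ we have a $\T$-structure
\[
F_SM=M(Z_S)/M(\theta^S_=),
\]
with relations the images of the $M(\theta^S_R)$, and the quotient map $M(Z_S)\to F_SM$ preserves $S$. The ordinary functor $F_S$ preserves products and $\lambda$-directed colimits.

Let $P\subseteq Z_S\times Z_\emptyset$ be the subfunctor defined by $q_Sz=q_\emptyset z'$. Both projections from $P$ are covers, and $\theta^S$ and $\theta^\emptyset$ have the same inverse image in $P$. Hence $F_S$ is naturally isomorphic to $F:=F_\emptyset$ for every $S$. If $R(h_1,\dots,h_n)$ holds in $\Mod(\E)$, then taking $S=\{R\}$ shows that $R(Fh_1,\dots,Fh_n)$ holds. Thus $F$ is enriched, and $F\in\Def(\E)$.

Evaluation at $d\in\mathbb D$ is a model, and the value of $F$ at this model is $Y(d)$, naturally in $d$. A jointly surjective family as in the statement would therefore give a morphism $\alpha\colon W\to Y$ in $[\mathbb D,\V]$ with $W\in\E$ and $W(d_*)\neq\emptyset$. Write $W\subseteq\prod_{j\in J}Z_{S_j}$ with $|J|<\lambda$, and put $S=\bigcup_jS_j$, which has size less than $\lambda$. Then $W(d_*)$ is a single point and $W(d_S)\subseteq A_S^J$.

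Each $x\in A_S$ determines a morphism $d_*\to d_S$, which picks out $x$ in every copy of $A_S$ and $g_S(x)$ in every copy of $B_S$. By naturality, the constant tuple $(x)_{j\in J}$ lies in $W(d_S)$, and $\alpha$ sends it to $g_S(x)$. So $g_S$ is the composite of the diagonal $A_S\to W(d_S)$ with $\alpha_{d_S}$. Both are homomorphisms, which contradicts the choice of $g_S$.
\end{proof}

\begin{theorem}\label{makkai}
Let $\T$ be $\lambda$-ary. The functor $\overline\ev\colon\Ex(\E)\to\Def(\E)$ is an equivalence for every small $\lambda$-regular $\E$ if and only if the base is $\lambda$-determined.
\end{theorem}
\begin{proof}
If the base is $\lambda$-determined, combine \ref{barr}, \ref{covering} and \ref{recognition}. If it is not, use \ref{counterexample} and the fact that every object in the image of $\overline\ev$ is covered by some $\ev_W$.
\end{proof}

In particular, the exact completion of a small regular $\nc{Pos}$-category is the category of locally monotone $\nc{Pos}$-valued functors on its models which preserve products and directed colimits. Over $\nc{Met}$ the theorem applies for every uncountable $\lambda$. On the other hand, the duality fails for $\lambda=\omega$ when $\Sigma$ is infinite and $\T$ is empty, although this base is locally finitely presentable.

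\medskip

We end with pretoposes. Let $\T$ be finitary and let $\C$ be a small $\omega$-ary site. We now write $\Mod(\C)$ for the category of morphisms of sites $\C\to\V$. The ordinary category $\mathcal B=\Ex_\omega(\C_0)$ is an essentially small pretopos.

By \ref{universal} over $\nc{Set}$, the set-valued functor underlying $M\in\Mod(\C)$ extends to a pretopos functor $\mathcal B\to\nc{Set}$, which we also call $M$. By (M2), the relations of $MX$ are the $M(R_{\Gamma X})$. Conversely, a pretopos functor carries each $\Gamma X$ to a $\T$-structure and so defines an object of $\Mod(\C)$. Thus $\Mod(\C)_0$ is the category of models of $\mathcal B$, with its usual ultraproducts. These models are jointly conservative by the completeness theorem. Makkai's theorem (\cite{M87}; see also \cite[\S2.3]{Lurie}) states that evaluation is an equivalence from $\mathcal B$ to the category of ultrafunctors from its models to $\nc{Set}$.

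By an \emph{enriched ultrafunctor} we mean an enriched functor $F\colon\Mod(\C)\to\V$, together with an ultrafunctor structure on its underlying set-valued functor whose comparison bijections $F(\prod_{\mathcal U}M_i)\cong\prod_{\mathcal U}FM_i$ are isomorphisms of structures. Morphisms are the natural transformations compatible with these bijections.

\begin{theorem}\label{ultra}
Let $\T$ be finitary. For every small $\omega$-ary site $\C$, evaluation is a fully faithful functor from $\Ex_\omega(\C)$ to the category of enriched ultrafunctors. It is an equivalence for all such $\C$ if and only if the base is $\omega$-determined.
\end{theorem}
\begin{proof}
The relations of a $\V$-valued ultrafunctor are sub-ultrafunctors of its powers. So Makkai's theorem and joint conservativity identify $\V(\mathcal B)$ with the category of $\V$-valued ultrafunctors which are not required to be enriched. If $A\in\V(\mathcal B)$ is generated, then $\ev_A$ is enriched, being covered by enriched functors through homomorphisms. By \eqref{internal}, this proves the first statement.

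Let the base be $\omega$-determined by $\Sigma_0$, and let $\ev_A$ be enriched. We must show that $A$ is generated. Take a model $M$ and an element $y\in MA$. Write the set-valued functor underlying $M$ as a directed colimit of representables, with data $t_{ji}\colon X_j\to X_i$ and $x_i\in MX_i$. Since $A$ is bounded, after discarding indices we have compatible sheaf maps $e_i\colon\Gamma X_i\to A$ with $M(e_i)x_i=y$.

Suppose that no $e_i$ preserves a given $R\in\Sigma$. By joint conservativity there are models $N_j$ and $R$-related elements $z^j_1,\dots,z^j_n\in N_jX_j$ whose images under $N_j(e_j)$ are not $R$-related. Let $\mathcal U$ be an ultrafilter containing all the sets $\{j:j\geq i\}$. Define $h_k\colon M\to\prod_{\mathcal U}N_j$ by $h_kx_i=[N_j(t_{ji})z^j_k]$. Then $R(h_1,\dots,h_n)$ holds, but the elements $h_ky=[N_j(e_j)z_k^j]$ are not $R$-related. This contradicts the enrichment of $\ev_A$.

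Hence some $e_i$, and so every later one, preserves $R$. As $\Sigma_0$ is finite, some $e_i$ preserves $\Sigma_0$. It is then a homomorphism in every model, and therefore a homomorphism. So every element of every $MA$ lies in the image of some homomorphism $\Gamma X\to A$.

Finitely many of these homomorphisms are jointly epimorphic. Otherwise, for each finite set of them choose a model and an element outside their images, and take an ultraproduct over an ultrafilter containing all the final segments of the poset of finite sets. This gives an element outside all the images, which is impossible. Thus $A$ is generated.

Conversely, suppose that the base is not $\omega$-determined, and take $\E$ and $F$ from \ref{counterexample} with $\lambda=\omega$. With the topology generated by single covers, $\E$ is an $\omega$-ary site. Conditions (M1) and (M2) are the same as for $\kappa=\{1\}$, so its models are unchanged. The functor $F$ is the evaluation at the structure $\Gamma Z_\emptyset/\Gamma\theta^\emptyset_=$ in $\V(\mathcal B)$, with relations the images of the $\Gamma\theta^\emptyset_R$. So it is an enriched ultrafunctor. By \ref{counterexample} it is not the evaluation at any generated structure.
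\end{proof}

\end{document}
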